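# Adversarial Channels with Public Feedback: Chernoff–Stein Exponent, Capacity and Reliability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of two hypotheses specifies a set of channels, from which an adversary picks one at every step. A transmitter who does not know the hypothesis chooses the inputs, and a detector decides from the outputs. Modak, Sangwan, Bakshi, Dey and Prabhakaran found the Chernoff–Stein exponent for deterministic transmitters and for shared randomness, and left private randomness open. We settle that case when past outputs are fed back to both the transmitter and the adversary. The exponent has a single-letter formula, and a strong converse holds. An optimal transmitter needs only one hidden bit of memory between blocks. We also determine the sequential exponent region, and when a transmitter without feedback can attain a positive exponent against such an adversary. The same method gives the capacity of every finite arbitrarily varying channel in this feedback model. For channels with positive transition probabilities, it also gives the variable-length reliability function at all rates below capacity.

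## I. Introduction

We consider arbitrarily varying channels (AVCs) [2] whose past outputs are public: the receiver, the transmitter and the adversary all see them. The transmitter may randomize privately, but shares no secret with the receiver. Feedback cannot create such a secret, because the adversary knows everything the receiver knows. We ask how well two such channels can be told apart, and how reliably one can communicate over a single such channel.

For two distributions $p$ and $q$, the best type-II error exponent at a fixed type-I error is $D(p\|q)$. Brandão, Harrow, Lee and Peres [3] let an adaptive adversary choose each distribution from a convex set, and showed that the closest pair of distributions determines the exponent. Hayashi [4] considered two fixed channels. There the best input letter determines the exponent, and feedback does not improve it.

Modak et al. [1] combined these problems by testing between two AVCs $\mathcal W$ and $\overline{\mathcal W}$. They found the exponent for a deterministic transmitter and for shared randomness, and showed that giving feedback to both the transmitter and the adversary changes neither answer. Private randomness behaved differently. Memoryless inputs can have exponent zero when correlated inputs have a positive exponent, and the authors suggested that unboundedly long memory might be needed. They left this exponent open, with or without feedback, and had no converse for its sequential version.

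We show that with public feedback the exponent is

$$
D^*_{\rm fb}=\inf_{0\le\lambda\le1}D_\lambda,\qquad
D_\lambda=\sup_{P,P'}\ \min_{\substack{U\in{\rm conv}(\mathcal W)\\ \overline U,\overline U'\in{\rm conv}(\overline{\mathcal W})}}
\Big\{\lambda D(U\|\overline U|P)+(1-\lambda)D(PU\|P'\overline U')\Big\}. \tag{1}
$$

The two terms are the two ways in which the alternative can pass for the null. The transmitter sees both inputs and outputs, so it can run its own test. The first term is the cost of deceiving the transmitter. If that deception fails, the transmitter raises an alarm by changing its input distribution from $P$ to $P'$. The second term is the cost of hiding the alarm from the detector. The endpoint $D_1$ is the shared randomness exponent of [1].

| Transmitter | Exponent with public feedback | Positive if and only if |
|---|---|---|
| Shared randomness [1] | $\sup_P\min_{U,\overline U}D(U\Vert\overline U\mid P)$ | the convex hulls are disjoint |
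| Deterministic [1] | $\max_x\min_{U,\overline U}D(U_x\Vert\overline U_x)$ | the hulls are disjoint at some input |
| Private randomness | $D^*_{\rm fb}$ (Theorem 1) | the hulls are disjoint and the pair is separable (Theorem 2) |

For communication against an adversary who observes nothing, the capacity is either zero or the shared randomness capacity [5], [6]. Earlier feedback results [7], [8] and results on causal jamming [9], [10] concern adversaries who effectively know the current input. The closest work to our model is by Bakshi, Prabhakaran, Dey and Kosut [11]. They use the same adversary but study authentication, where the receiver may reject instead of decoding. Our adversary must choose states both to jam and to learn the message, and the capacity formula accounts for both uses.

The contributions are as follows.

- We determine the private randomness exponent with public feedback and prove a strong converse (Theorem 1, Section III).
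- We characterize positivity of the exponent against adaptive adversaries, with or without feedback to the transmitter (Theorem 2, Section IV).
- We give a single-letter formula for the capacity, which can lie strictly between zero and the shared randomness capacity (Theorem 3, Section V).
- We determine the sequential exponent region and, for positive channels, the analogue of Burnashev's reliability function [12] (Theorems 4 and 5, Section VI).

We do not determine the value of the exponent when the transmitter has no feedback or the adversary is non-adaptive.

Both main schemes use Blackwell's approachability strategy [13]. The alarm is related to the rejection signal of Yamamoto and Itoh [14]. The strong converse extends the tilting argument of [1], [4] to inputs hidden from the detector. Splitting a signal into a layer the opponent knows and a layer it is still learning appears in [15], [16]. Resolving a list by a hash follows [17].

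## II. Problem Setup

All alphabets are finite, logarithms are in base 2, and $0\cdot\infty=0$. The norm $\|\cdot\|$ is the $\ell_1$ norm. Let $\mathcal W=\{W(\cdot|\cdot,s):s\in\mathcal S\}$ and $\overline{\mathcal W}=\{\overline W(\cdot|\cdot,\bar s):\bar s\in\bar{\mathcal S}\}$ be sets of channels from $\mathcal X$ to $\mathcal Y$.

Throughout, $U,U'$ range over ${\rm conv}(\mathcal W)$, and $\overline U,\overline U'$ range over ${\rm conv}(\overline{\mathcal W})$. The letters $P,P'$ denote input distributions. We write $P\times U$ for the joint distribution of input and output, and $PU$ for the output distribution.

**Definition 1.** The pair $(\mathcal W,\overline{\mathcal W})$ is *separable* if there are $P,P'$ such that $PU\ne P'\overline U$ for all $U,\overline U$. A single AVC $\mathcal W$ is separable if $(\mathcal W,\mathcal W)$ is.

Failure of separability is a two-sided form of the distribution-overwritability used in [11].

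### A. Hypothesis Testing

The channel set is $\mathcal W$ under $H_0$ and $\overline{\mathcal W}$ under $H_1$. At time $i$, the transmitter draws $X_i$ from a kernel $p_i(\cdot|X^{i-1},Y^{i-1})$. This describes every privately randomized strategy with feedback.

The adversary knows the hypothesis and the scheme. Using independent randomness, it chooses the current state from the past states and $Y^{i-1}$. It *uses* a channel in the convex hull by drawing the state from the corresponding mixture.

The detector makes a possibly randomized decision from $Y^n$. Let $\alpha$ and $\beta$ be the type-I and type-II errors, each maximized over adversaries. Let $\beta_n^\epsilon$ be the infimum of $\beta$ over schemes with $\alpha\le\epsilon$.

### B. Communication

Here there is one AVC $\mathcal W$. The transmitter's kernels also depend on a uniform message $M\in\mathcal M$, which is not given to the adversary. The error $P_e$ is averaged over $M$ and maximized over adversaries. The capacity $C_{\rm fb}$ is the supremum of rates at which $P_e\to0$ is possible.

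## III. Private Randomness with Feedback

**Theorem 1.** For all $\mathcal W,\overline{\mathcal W}$ and every $\epsilon\in(0,1)$,

$$
\lim_{n\to\infty}-\frac1n\log\beta_n^\epsilon=D^*_{\rm fb}.
$$

The same holds if the adversary also observes the past inputs.

The achievability proof allows the adversary to see the entire past. The converse uses only adversaries who see past outputs. Two elementary tools, Lemmas A.1 and A.2, are in Appendix A.

### A. Achievability

Assume $D^*_{\rm fb}>0$ and fix $0<E<E'<D^*_{\rm fb}$. For a pair $c=(P,P')$, a distribution $\nu$ on $\mathcal X\times\mathcal Y$ and a distribution $\rho$ on $\mathcal Y$, put

$$
a_c(\nu)=\min_{\overline U}D(\nu\|P\times\overline U),\qquad
b_c(\rho)=\min_{\overline U'}D(\rho\|P'\overline U').
$$

Both functions are lower semicontinuous. Call $\nu$ *regular* for $c$ if $\|\nu-P\times U\|\le\delta$ for some $U$.

We claim that there are constants $L\ge E$ and $\delta>0$, and a map $\lambda\mapsto c(\lambda)$ with finite range, such that for $c=c(\lambda)$,

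$$
\lambda\min\{a_c(\nu),L\}+(1-\lambda)\min\{b_c(\nu_Y),L\}\ge E
\quad\text{for all regular }\nu. \tag{2}
$$

To see this, fix $\lambda$ and choose $c$ for which the minimum in (1) exceeds $E'$. Suppose that for every $m$, with $L=m$ and $\delta=1/m$, some regular $\nu_m$ made the left side of (2) less than $E'$. A limit point of these distributions has the form $P\times U$. Lower semicontinuity at each fixed $L$, followed by $L\to\infty$, would contradict the choice of $c$.

So some $L,\delta$ give the bound $E'$ at $\lambda$. They then give the bound $E$ on a neighborhood of $\lambda$. Cover $[0,1]$ by finitely many such neighborhoods, and take the largest $L$ and the smallest $\delta$. This proves the claim.

*Scheme.* Use $k=\lfloor\sqrt n\rfloor$ blocks of length $k$ and ignore the remaining symbols. Block $j$ has a public pair $c_j=(P_j,P'_j)$, computed from earlier outputs.

Call the output type $\rho_j$ *admissible* if it is the marginal of a distribution that is regular for $c_j$. For admissible $\rho_j$, set

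$$
a_j=\min\Big\{L,\ \min_{\nu\text{ regular},\ \nu_Y=\rho_j}a_{c_j}(\nu)\Big\},
\qquad b_j=\min\{L,b_{c_j}(\rho_j)\}.
$$

Compute $\lambda_j$ by the rule of Lemma A.2, with $f_j=E-a_j$ and $g_j=E-b_j$, and let $c_j=c(\lambda_j)$. The detector accepts $H_0$ exactly when all $k$ output types are admissible.

The transmitter starts with its alarm off. While the alarm is off, it sends i.i.d. $P_j$ inputs in block $j$ and then checks the joint type of inputs and outputs. If that type is not regular, it turns the alarm on permanently. With the alarm on, it sends i.i.d. $P'_j$ inputs.

*Type-I error.* Under $H_0$, Lemma A.1(b) shows that a block with the alarm off is irregular with probability $2^{-\Omega(k)}$, given any past. Regular blocks have admissible outputs. Hence $\alpha\to0$.

*Type-II error.* Fix an accepted sequence $\rho_1,\dots,\rho_k$. It determines all $c_j,a_j,b_j$. Also fix the index $j_0$ of the first irregular block, with $j_0=k+1$ if there is none.

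Apply Lemma A.1(a) under $H_1$, conditionally on the past. For $j<j_0$, block $j$ is regular with output type $\rho_j$ with probability at most $k^{O(1)}2^{-ka_j}$. For $j>j_0$, it has output type $\rho_j$ with probability at most $k^{O(1)}2^{-kb_j}$.

By (2), $\lambda_jf_j+(1-\lambda_j)g_j\le0$ for every $j$. Lemma A.2 therefore gives

$$
\sum_{j<j_0}a_j+\sum_{j>j_0}b_j\ge(k-1)E-2L\sqrt{2k}.
$$

There are $2^{O(k\log k)}$ choices of the types and $j_0$. Summing over them gives $\beta\le2^{-nE+O(n^{3/4})}$. ∎

### B. Strong Converse

Fix $\lambda$ with $D_\lambda<\infty$, and fix $\gamma>0$. Terms with coefficient zero and factors with exponent zero are omitted below. Appendix B proves the following one-step bound.

**Lemma 1.** There is $\theta>0$ with the following property. For all $P,P'$ there are $U,\overline U,\overline U'$ such that, for $(X,Y)\sim P\times U$, the variable

$$
\zeta=\lambda\log\frac{U(Y|X)}{\overline U(Y|X)}+(1-\lambda)\log\frac{PU(Y)}{P'\overline U'(Y)}
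$$

is almost surely finite and satisfies $\mathbb E\,2^{\theta\zeta}\le2^{\theta(D_\lambda+\gamma)}$.

Put $\kappa=1+(1-\lambda)\theta$ and $\xi=\lambda\theta/\kappa$, so that $\kappa(1+\xi)=1+\theta$.

Fix a scheme. We construct one adversary under $H_0$ and two under $H_1$. At time $i$ they use channels $U_i,\overline U_i,\overline U'_i$ that depend only on $y^{i-1}$. Denote the resulting laws by $Q,\overline Q,\overline Q'$. On the support of $Q$, define

$$
\Psi(x^i,y^i)=Q(x^i,y^i)^{1+\xi}\,\overline Q(x^i,y^i)^{-\xi},
\qquad \Psi(y^i)=\sum_{x^i}\Psi(x^i,y^i),
$$

and set $\Psi=0$ elsewhere.

Suppose the strategies are defined before time $i$. For $Q(y^{i-1})>0$, let

$$
P_i(x)=\sum_{x^{i-1}}\frac{\Psi(x^{i-1},y^{i-1})}{\Psi(y^{i-1})}\,p_i(x|x^{i-1},y^{i-1}),
\qquad P'_i(x)=\overline Q'(X_i=x|y^{i-1}).
$$

Choose the three channels by Lemma 1 for $(P_i,P'_i)$. Choices on null histories are arbitrary. Finiteness of $\zeta$ shows inductively that all denominators used below are positive on the support of $Q$.

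The factors $p_i$ cancel in $Q(x^i,y^i)/\overline Q(x^i,y^i)$. Thus

$$
\frac{\Psi(y^i)}{\Psi(y^{i-1})}
=\psi_i(y_i):=\sum_xP_i(x)U_i(y_i|x)\Big(\frac{U_i(y_i|x)}{\overline U_i(y_i|x)}\Big)^{\xi}.
$$

Also $\overline Q'(y_i|y^{i-1})=P'_i\overline U'_i(y_i)$. Since $\kappa\ge1$, Jensen's inequality for the conditional law of $X$ given $Y$ yields

$$
\sum_y\psi_i(y)^\kappa\,\big(P'_i\overline U'_i(y)\big)^{1-\kappa}
\le\mathbb E\,2^{\theta\zeta}\le2^{\theta(D_\lambda+\gamma)}.
$$

Summing successively over $y_n,\dots,y_1$ gives

$$
\sum_{y^n}\Psi(y^n)^\kappa\,\overline Q'(y^n)^{1-\kappa}\le2^{n\theta(D_\lambda+\gamma)}. \tag{3}
$$

By convexity, $\Psi(y^n)\ge Q(y^n)^{1+\xi}\overline Q(y^n)^{-\xi}$. With $\Sigma=\overline Q+\overline Q'$, it follows from (3) that

$$
\sum_{y^n}Q(y^n)^{1+\theta}\Sigma(y^n)^{-\theta}\le2^{n\theta(D_\lambda+\gamma)}.
$$

The test accepts $H_0$ with $Q$-probability at least $1-\epsilon$ and with $\Sigma$-mass at most $2\beta$. Hölder's inequality now gives

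$$
(1-\epsilon)^{1+\theta}\le(2\beta)^\theta\,2^{n\theta(D_\lambda+\gamma)}.
$$

The constant $\theta$ does not depend on $n$ or the scheme. Hence $\limsup-\frac1n\log\beta_n^\epsilon\le D_\lambda+\gamma$. Let $\gamma\to0$ and optimize over $\lambda$. ∎

**Example 1.** Consider the channels of [1, Example 1], for which i.i.d. private randomization has exponent zero. A binary input is erased with probability $p<1$. Under $H_0$, an unerased input is received correctly. Under $H_1$, an unerased input equal to the state $\bar s\in\{0,1\}$ is flipped with probability $r\in(0,1)$.

Put $a^*=\log\frac2{2-r}$ and $b^*=\log\frac1r$. Then $D_1=(1-p)a^*$, and

$$
D^*_{\rm fb}=
\begin{cases}
(1-p)a^*,& r\le1/4,\\[2pt]
(1-p)\dfrac{a^*b^*}{a^*+b^*},& r\ge2/3.
\end{cases}
$$

Since $\mathcal W$ is a singleton, the two divergences in (1) are minimized separately. Write their minima as $(1-p)a$ and $(1-p)b$, and let $m=\min_xP(x)$. Uniform states give $a\le a^*$, with equality when $m=1/2$. Attacking the rarer input gives $a\le m\log\frac1{1-r}$.

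For $r\le1/4$, uniform $P$ and a point mass $P'$ give $b=\frac12\log\frac1{4r(1-r)}\ge a^*$. This proves the first case.

For $r\ge2/3$ and any $P'$, the adversary can give the unerased output any bias in $[1-r,r]$. So $b=0$ if $m\ge1-r$, and otherwise convexity gives $b\le(1-\frac m{1-r})b^*$. Since $(1-r)\log\frac1{1-r}<0.54<a^*$, we always have $a/a^*+b/b^*\le1$. Opposite point masses $P,P'$ attain $b=b^*$. Therefore $D_\lambda=(1-p)\max\{\lambda a^*,(1-\lambda)b^*\}$, which proves the second case. Here the optimal $\lambda$ is interior, so both terms of (1) are needed.

## IV. On the Role of Feedback to the Transmitter

Against an adaptive adversary, feedback to the transmitter does not affect whether the exponent is positive.

**Theorem 2.** The following are equivalent.

1. $D^*_{\rm fb}>0$.
2. ${\rm conv}(\mathcal W)\cap{\rm conv}(\overline{\mathcal W})=\emptyset$, and $(\mathcal W,\overline{\mathcal W})$ is separable.
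3. A privately randomized transmitter without feedback can make both errors decay exponentially against every adaptive adversary.

*Proof.* Statement 3 implies statement 1 by Theorem 1. Statement 1 gives $D_1>0$ and $D_0>0$, which imply statement 2.

Assume statement 2. First send $k$ uniform inputs. For large $k$, Lemma A.1(b) gives a test based on $(X^k,Y^k)$ with both errors at most $0.1$.

Next describe $X^k$ in binary, using $P,P'$ from Definition 1. For each bit, send one long i.i.d. $P$ segment and one long i.i.d. $P'$ segment, in an order that specifies the bit. The detector marks a segment if its output type is closer to $\{PU\}$ than to $\{P'\overline U\}$. For long enough segments, the following holds with probability at least $0.9$: under $H_0$ all $P$ segments are marked, and under $H_1$ no $P'$ segment is marked.

On this event, a pair with two marks proves $H_0$, and a pair with no mark proves $H_1$. If every pair has one mark, the detector recovers $X^k$ under either hypothesis and applies the first test.

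This procedure has fixed length and errs with probability at most $0.2$, given any past. Repeat it and take a majority. Azuma's inequality gives statement 3. ∎

## V. Capacity

Let $\pi$ be a distribution of $(T,V,X)$, and let $q(s|t)$ be a conditional state distribution. Under the joint law $\pi(t,v,x)q(s|t)W(y|x,s)$, denoted $\pi qW$, put

$$
d(\pi,q)=I(T,V;Y),\qquad \ell(\pi,q)=I(V;Y|T,S).
$$

The adversary is allowed to know the layer $T$ but not the layer $V$. Thus $d$ is the information delivered to the receiver, and $\ell$ is the new information leaked to the adversary. Define

$$
C_\mu=\max_\pi\min_q\big\{(1+\mu)d(\pi,q)-\mu\,\ell(\pi,q)\big\},
\qquad C^*=\inf_{\mu\ge0}C_\mu. \tag{4}
$$

Appendix D shows that $|\mathcal T|\le|\mathcal Y|$ and $|\mathcal V|\le|\mathcal X||\mathcal S||\mathcal Y|^2$ suffice. The value at $\mu=0$ is the shared randomness capacity $\max_P\min_UI(P,U)$.

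**Theorem 3.** If $\mathcal W$ is separable, then $C_{\rm fb}=C^*>0$. Otherwise $C_{\rm fb}=0$.

*Proof.* Achievability and positivity are proved in Appendix C.

*Converse ($C_{\rm fb}\le C^*$).* Fix $\mu$ and a code, and put $T_i=(Y^{i-1},S^{i-1})$. The earlier steps determine the law $\pi_i$ of $(T_i,M,X_i)$. Let the adversary draw $S_i$ from the kernel $q_i(\cdot|T_i)$ that attains the minimum in (4) for $\pi_i$. Then

$$
I(M;Y^n)\le\sum_id(\pi_i,q_i),\qquad
\sum_i\ell(\pi_i,q_i)=I(M;Y^n,S^n)\le\log|\mathcal M|.
$$

The equality uses $I(M;S_i|T_i)=0$. Therefore

$$
(1+\mu)I(M;Y^n)-\mu\log|\mathcal M|\le nC_\mu. \tag{5}
$$

Fano's inequality gives $C_{\rm fb}\le C_\mu$.

*Non-separable channels.* Split the messages into two classes, each holding at least a third of them. Construct two adversaries recursively. Given $y^{i-1}$, let $P$ be the law of $X_i$ conditioned on the first class under the first adversary. Define $P'$ likewise for the second class and adversary. Let the adversaries use channels $U,U'$ with $PU=P'U'$.

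The two conditional output laws are then identical. In one of the two experiments, the decoder outputs a message of the wrong class with probability at least $1/2$. Hence $P_e\ge1/6$. ∎

**Example 2.** Let $\mathcal X=\mathcal S=\{1,2,3,4\}$. The output is an erasure if $X=S$ and equals $X$ otherwise. The shared randomness capacity is $3/2$. We show that $1\le C_{\rm fb}<3/2$.

Uniform inputs on $\{1,2\}$ and on $\{3,4\}$ show separability. Since $(Y,S)$ determines $X$, we have $\ell=I(V;X|T)$ for every $q$. Write $F(\pi)=\min_qd(\pi,q)$.

Let $T$ be a uniform two-element subset, and let $V=X$ be uniform on $T$. Then $\ell=1$. By convexity and symmetry, some minimizing $q$ is permutation invariant. Under it, erasures are independent of $(T,X)$ and have probability at most $1/2$. Thus $F\ge1$, and $C^*\ge1$.

Now suppose $F(\pi)=3/2$. Uniform states give $d=\frac34I(T,V;X)$, so $X$ is uniform and is determined by $(T,V)$. If $X$ were nonuniform given some $t$, move mass $\eta$ of the uniform $q(\cdot|t)$ to the likeliest input. This raises the erasure probability by order $\eta$, while the erasure indicator carries only $O(\eta^2)$ bits about $(T,V)$. Then $d<3/2$, a contradiction.

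So $F=3/2$ forces $\ell=2$. By compactness, $C_\mu=\max_\pi\{F+\mu(F-\ell)\}<3/2$ for small $\mu>0$.

## VI. Sequential Setting

The receiver now stops at a stopping time $\tau$ of the outputs. We require $\mathbb E\tau\le n$ against every adversary, under both hypotheses in the testing problem.

### A. Two Hypotheses

Let $\overline D^*_{\rm fb}$ be (1) with the two channel sets exchanged. A pair $(E_0,E_1)$ is achievable if some sequence of tests has $\alpha\le2^{-nE_0+o(n)}$ and $\beta\le2^{-nE_1+o(n)}$.

**Theorem 4.** A pair $(E_0,E_1)\in(0,\infty)^2$ is achievable if and only if $E_0\le\overline D^*_{\rm fb}$ and $E_1\le D^*_{\rm fb}$.

*Proof. Achievability.* We use rounds of trial and confirmation, as in [1, Lemma 1]. A trial of length $\delta n$ uses the scheme of Theorem 1 and has vanishing errors. A confirmation of length $(1-2\delta)n$ uses the scheme of Theorem 1 with the trial's verdict as the null. Stop if the verdict is confirmed, and otherwise start a new round.

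Given any past, a round ends correctly with probability $1-o(1)$. The expected number of rounds is therefore $1+o(1)$, and $\mathbb E\tau\le n$ for large $n$. Each round wrongly confirms $H_0$ with probability at most $2^{-(1-2\delta)n(E_1-\delta)}$, and likewise for $H_1$. Let $\delta\to0$ slowly.

*Converse.* Fix $\lambda$ with $D_\lambda<\infty$. Construct $Q,\overline Q,\overline Q'$ as in Section III-B, but now take $P_i=Q(X_i=\cdot|y^{i-1})$ and use the minimizers in (1).

Stop at $\tau\wedge m$. Apply the chain rule to the input-output laws for $Q,\overline Q$ and to the output laws for $Q,\overline Q'$. After data processing in the first term,

$$
\lambda D(Q_{Y^{\tau\wedge m}}\|\overline Q_{Y^{\tau\wedge m}})
+(1-\lambda)D(Q_{Y^{\tau\wedge m}}\|\overline Q'_{Y^{\tau\wedge m}})
\le D_\lambda\,\mathbb E_Q\tau\le nD_\lambda.
$$

Each divergence is at least $Q(\text{accept }H_0\text{ by time }m)\log(1/\beta)-1$. Letting $m\to\infty$ gives $(1-\alpha)\log(1/\beta)\le nD_\lambda+1$. Since $\alpha\to0$, we obtain $E_1\le D^*_{\rm fb}$. The other bound is symmetric. ∎

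### B. Exponentially Many Messages

Let $P_e^*(n,R)$ be the infimum of $P_e$ over variable-length codes with $\lceil2^{nR}\rceil$ messages. Define

$$
D_{\rm ack}=\sup_{P,P'}\min_{U,U'}D(PU\|P'U').
$$

**Theorem 5.** Suppose $\mathcal W$ is separable and all its transition probabilities are at least $w>0$. For $0<R<C^*$,

$$
\lim_{n\to\infty}-\frac1n\log P_e^*(n,R)=D_{\rm ack}\Big(1-\frac R{C^*}\Big).
$$

*Proof. Achievability.* Following [14], first send the message in $n(R/C^*+\delta)$ uses, with the code of Theorem 3. For the next $k=n(1-R/C^*-2\delta)$ uses, send i.i.d. $P$ if the tentative decision is right and i.i.d. $P'$ otherwise. The receiver accepts if the output type is sufficiently close to $\{PU\}$.

Choose $P,P'$ nearly optimally. By Lemma A.1 and lower semicontinuity, false rejection has vanishing probability, and false acceptance has probability at most $2^{-k(D_{\rm ack}-\delta)}$.

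After a rejection, repeat the attempt with the positive-rate code of Appendix C-A in the first phase. That code works even if the adversary has learned the message. Each repeated attempt has length $O(n)$, and every attempt succeeds with conditional probability $1-o(1)$. Thus $\mathbb E\tau\le n$ for large $n$. Let $\delta\to0$.

*Converse.* We adapt the two-phase argument of [18]. Fix $\mu\ge0$, $\delta\in(0,1/2)$, and codes with $P_e\to0$.

Let $\tau_1$ be the first time at which the code stops or some message $\hat m$ has posterior probability at least $1-\delta$ given the outputs. Let $\mathcal G$ be the event that the latter condition holds at $\tau_1$. Until $\tau_1$, use the attack in Theorem 3, applied at time $i$ to the law conditioned on $\{\tau_1\ge i\}$. Weighting its steps by $\Pr(\tau_1\ge i)$ turns (5) into

$$
(1+\mu)I(M;Y^{\tau_1})-\mu\log|\mathcal M|\le C_\mu\,\mathbb E\tau_1.
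$$

Off $\mathcal G$ the conditional error exceeds $\delta$, so $\Pr(\mathcal G^c)\le P_e/\delta=o(1)$. Fano's inequality then gives

$$
\mathbb E\tau_1\ge\frac{nR}{C_\mu}\big(1-(1+\mu)\delta-o(1)\big). \tag{6}
$$

On $\mathcal G$, the posterior probability of $M\ne\hat m$ exceeded $\delta$ one step before $\tau_1$. It is therefore at least $\delta w$ at $\tau_1$.

Construct two continuations of the attack, each depending only on outputs. Let $P$ be the next-input law given the outputs and $M=\hat m$ under the first. Let $P'$ be the next-input law given the outputs and $M\ne\hat m$ under the second. They use channels $U,U'$ minimizing $D(PU\|P'U')$.

Draw $Y^{\tau_1}$ conditioned on $\mathcal G$, and continue under each of these two conditional laws. Call the resulting laws of $Y^\tau$ respectively $Q$ and $Q'$. The chain rule gives

$$
D(Q\|Q')\le D_{\rm ack}\,\mathbb E_Q(\tau-\tau_1).
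$$

Under the first attack, the output measure on $\{M=\hat m\}$ dominates $(1-\delta)\Pr(\mathcal G)Q$. Under the second, the output measure on $\{M\ne\hat m\}$ dominates $\delta w\Pr(\mathcal G)Q'$. Writing $\hat M$ for the final decision, we obtain

$$
\mathbb E_Q(\tau-\tau_1)\le\frac{n-\mathbb E\tau_1}{(1-\delta)\Pr(\mathcal G)},\qquad
Q(\hat M=\hat m)\to1,\qquad
Q'(\hat M=\hat m)\le\frac{P_e}{\delta w\Pr(\mathcal G)}.
$$

Data processing yields

$$
(1-o(1))\log\frac1{P_e}\le\frac{D_{\rm ack}(n-\mathbb E\tau_1)}{1-\delta}+o(n).
$$

Insert (6), let $\delta\to0$, and optimize over $\mu$. ∎

## Appendix A: Preliminaries

**Lemma A.1 (Types under adaptive states).** Let $(K_s)_{s\in\mathcal S}$ be distributions on $\mathcal A$. Suppose $A_i$ has conditional law $K_{S_i}$ given $(S^i,A^{i-1})$. Let $\sigma$ be the joint type of $(S^k,A^k)$, and put $c_k=(k+1)^{|\mathcal S||\mathcal A|}$.

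(a) For every type $\nu$, $\ \Pr(\sigma_A=\nu)\le c_k\,2^{-k\min_{K'\in{\rm conv}\{K_s\}}D(\nu\|K')}$.

(b) $\Pr(\|\sigma-\sigma_S\times K\|>\delta)\le c_k\,2^{-k\delta^2/2}$.

*Proof.* Fix a joint type $\sigma'$, and set $\sigma'(\cdot|s)=K_s$ for states it does not use. The product $\prod_i\sigma'(A_i|S_i)/K_{S_i}(A_i)$ has mean at most one. On $\{\sigma=\sigma'\}$ it equals $2^{kD(\sigma'\|\sigma'_S\times K)}$. Markov's inequality bounds the probability of that event by the reciprocal. Sum over types, using data processing for (a) and Pinsker's inequality for (b). ∎

The next lemma is a form of Blackwell's strategy [13].

**Lemma A.2.** Let $f_j,g_j\in[-L,L]$ for $1\le j\le J$. Starting from $F_0=G_0=0$, put

$$
F_j=(F_{j-1}+f_j)^+,\qquad G_j=(G_{j-1}+g_j)^+,\qquad
\lambda_j=\frac{F_{j-1}}{F_{j-1}+G_{j-1}},
$$

with $\lambda_j=1/2$ if the denominator vanishes. Suppose $\lambda_jf_j+(1-\lambda_j)g_j\le0$ for all $j$. Then the sum of the $f_j$, and the sum of the $g_j$, over any interval is at most $L\sqrt{2J}$.

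*Proof.* The hypothesis gives $F_{j-1}f_j+G_{j-1}g_j\le0$. So $F_j^2+G_j^2$ grows by at most $2L^2$ per step. A sum over an interval ending at $j$ is at most $F_j$ or $G_j$, respectively. ∎

## Appendix B: Proof of Lemma 1

Choose $0<\eta<1/|\mathcal X|$ with $-\log[(1-\eta)(1-|\mathcal X|\eta)]\le\gamma/2$. Delete the entries of $P'$ below $\eta$ and renormalize to obtain $\hat P$. Then $P'\ge(1-|\mathcal X|\eta)\hat P$.

Let $(U,\overline U_1,\overline U'_1)$ attain the minimum in (1) for $(P,\hat P)$. Let $\overline U_0$ be the uniform mixture of $\overline{\mathcal W}$, and let $w_0$ be its smallest positive entry. Set

$$
\overline U=(1-\eta)\overline U_1+\eta\overline U_0,\qquad
\overline U'=(1-\eta)\overline U'_1+\eta\overline U_0.
$$

These choices give $\mathbb E\zeta\le D_\lambda+\gamma/2$.

The minimizing divergences with nonzero coefficients are finite. Hence, almost surely, $\overline U(Y|X)\ge\eta w_0$ if $\lambda>0$, and $P'\overline U'(Y)\ge\eta^2w_0$ if $\lambda<1$. It follows that

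$$
\lambda\log U(Y|X)+(1-\lambda)\log PU(Y)\le\zeta\le\log\frac1{\eta^2w_0}.
$$

The second moment of the left side is bounded in terms of $|\mathcal Y|$ alone. Thus $\mathbb E\zeta^2\le c$, with $c$ independent of $P,P'$.

Use $e^u\le1+u+u^2$ for $u\le1$. For sufficiently small $\theta$, uniformly in $P,P'$,

$$
\mathbb E\,2^{\theta\zeta}\le1+\theta(\ln2)(D_\lambda+\gamma/2)+c\theta^2\le2^{\theta(D_\lambda+\gamma)}.\qquad∎
$$

## Appendix C: Proof of Theorem 3 (Achievability)

### A. A Positive-Rate Code

Use separability to send a bit as a fixed-length i.i.d. $P$ or $P'$ segment. By Lemma A.1(b), the bit error can be made at most $0.01$ given any past, even if the adversary knows the bit. Concatenate with a positive-rate binary code of relative distance $0.1$.

This sends any $h$ bits in at most $c_0h$ uses with vanishing error as $h\to\infty$, where $c_0$ depends only on $\mathcal W$. In particular, $C_{\rm fb}>0$, and so $C^*>0$ by the converse.

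### B. Parameters

Fix $0<R<C^*$ and $0<\gamma<R/6$. For $\lambda\in(0,1]$, apply (4) with $\mu=(1-\lambda)/\lambda$. This gives a $\pi$ such that $\lambda(R-d)+(1-\lambda)(\ell-d)\le0$ for all $q$. For $\lambda=0$, constant $T,V$ have this property.

Since $d,\ell,R$ are bounded, a finite grid gives a map $\lambda\mapsto\pi_\lambda$ with finite range $\mathcal P$ such that

$$
\lambda\big(R-d(\pi_\lambda,q)\big)+(1-\lambda)\big(\ell(\pi_\lambda,q)-d(\pi_\lambda,q)\big)\le\gamma
\quad\text{for all }q. \tag{7}
$$

For $\pi\in\mathcal P$, define

$$
\pi(y|t,v,s)=\sum_x\pi(x|t,v)W(y|x,s),\qquad
\pi(y|t,s)=\sum_x\pi(x|t)W(y|x,s).
$$

Let $\imath_\pi=\log[\pi(y|t,v,s)/\pi(y|t,s)]$, set to zero on impossible tuples. Its mean under $\pi qW$ is $\ell(\pi,q)$.

Choose $\delta>0$ so that an $\ell_1$ perturbation of size $\delta$ changes $I(T,V;Y)$, and the mean of each $\imath_\pi$, by at most $\gamma$.

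A block consists of $k$ sub-blocks of length $k$. Put $N=k^2$, $K=\lceil NR\rceil$ and $\Gamma=2^{\lfloor\gamma N\rfloor}$.

### C. Codebook

For each $j\in[k]$, $\pi\in\mathcal P$ and $m'\in[2^K]$, draw a word $t^k(j,\pi,m')$ i.i.d. from $\pi_T$, conditioned on its type being within $\delta/2$ of $\pi_T$. Given this word, draw $v^k(j,\pi,m',m,\omega)$ memorylessly from $\pi_{V|T}$, for each $m\in[2^K]$ and each seed $\omega\in[k^7]$. All draws are otherwise independent.

Call $(m',m)$ *compatible* with $y^N$ if there are $J\le k$ and $(\pi_j,\omega_j)_{j\le J}$ such that

$$
k\sum_{j\le J}\hat d_j\ge K-6\gamma N. \tag{8}
$$

Here $\hat d_j$ is the empirical mutual information between the corresponding pair $(t^k,v^k)$ and the $j$th sub-block of $y^N$.

For large $k$, some codebook has both of the following properties.

**(a) Extraction.** Fix $(j,\pi,m')$. If $m$ has a distribution with all probabilities at most $1/\Gamma$, and $\omega$ is independent and uniform, then $v^k$ is within total variation $k^{-2}$ of $\prod_i\pi_{V|T}(\cdot|t_i)$.

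**(b) Short lists.** For every $y^N$ and $m$, at most $2^{7\gamma N}$ values of $m'$ make $(m',m)$ compatible with $y^N$.

Property (a) is the usual random extractor argument [19]. The distributions in question are mixtures of uniform distributions on sets of size $\Gamma$. For one such set and one event in $\mathcal V^k$, Hoeffding's inequality bounds the failure probability by $2e^{-2k^3\Gamma}$. There are at most $k|\mathcal P|2^K2^{K\Gamma}2^{|\mathcal V|^k}$ choices. Their total failure probability vanishes, since $K=O(k^2)$ and $|\mathcal V|^k\le\Gamma$ for large $k$.

For (b), each pair $(t^k,v^k)$ has a permutation-invariant law. So it has a specified joint type $\nu$ with a fixed output word with probability at most $k^{O(1)}2^{-kI_\nu(T,V;Y)}$. Summing over types, seeds and distributions, a fixed $m'$ is compatible with probability at most $2^{-K+6\gamma N+O(k\log k)}$.

These events are independent over $m'$. Chernoff's bound makes the probability of more than $2^{7\gamma N}$ of them doubly exponentially small. A union bound over $y^N,m$ finishes the argument. Fix such a codebook.

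### D. Transmission

The message is $(M_1,\dots,M_B)\in[2^K]^B$, and $M_0=1$. Block $b$ uses $(m',m)=(M_{b-1},M_b)$.

In sub-block $j$, the transmitter takes $\pi_j=\pi_{\lambda_j}$, draws a fresh seed, and sends $X_i\sim\pi_j(\cdot|t_i,v_i)$. From the feedback it computes the type $\nu_j$ of $(t^k,v^k,Y^k)$ and its mutual information $\hat d_j$.

Call $q$ *consistent* if the $(T,V,Y)$ marginal of $\pi_jqW$ is within $\delta$ of $\nu_j$. Let $\hat\ell_j$ be the maximum of $\ell(\pi_j,q)$ over consistent $q$. If there is none, the transmitter abandons the block.

The weights $\lambda_j$ follow Lemma A.2, restarted in each block, with

$$
f_j=R-\hat d_j-2\gamma,\qquad g_j=\hat\ell_j-\hat d_j-2\gamma.
$$

Applying (7) to the maximizing consistent $q$ verifies the lemma's hypothesis. Sub-block $j+1$ is used only if

$$
k\sum_{l\le j}(\hat\ell_l+\gamma)\le K-2\gamma N. \tag{9}
$$

Once (9) fails, the transmitter fills the rest of the block with a fixed letter.

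Every block that is not abandoned satisfies (8) for large $k$. If all sub-blocks are used, Lemma A.2 gives

$$
k\sum_j\hat d_j\ge NR-2\gamma N-O(k^{3/2}).
$$

If (9) fails earlier, then $k\sum_j\hat\ell_j>K-3\gamma N$, and the lemma gives

$$
k\sum_j\hat d_j\ge K-5\gamma N-O(k^{3/2}).
$$

### E. Blocks Are Rarely Abandoned

By conditioning on its coins, we may take the adversary to be deterministic. Condition also on everything before block $b$, including $M_{b-1}$. The variable $M_b$ remains uniform.

Call sub-block $j$ *typical* if the type of $(t^k,v^k,X^k,S^k,Y^k)$ is within $\delta$ of $\pi_jqW$ for some $q$. That $q$ is then consistent, and the sum of $\imath_{\pi_j}$ over the sub-block is at most $k(\hat\ell_j+\gamma)$.

Let $\mathsf h$ record the seeds, outputs and types $\nu_l$ of the first $j$ sub-blocks. It determines their distributions $\pi_l$, their words $t^k$, their states, and whether sub-block $j+1$ is used. Put

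$$
r(\mathsf h)=k^{-7j}\prod_{l\le j}\ \prod_{i\text{ in sub-block }l}\pi_l(y_i|t_i,s_i).
$$

Let $\Lambda(\mathsf h,m)$ be the sum of the terms $\imath_{\pi_l}$ over these symbols when $M_b=m$. Then

$$
\Pr(\mathsf h|m)\le r(\mathsf h)2^{\Lambda(\mathsf h,m)},\qquad
\sum_{\mathsf h}r(\mathsf h)\le2^{O(k\log k)}.
$$

For the second bound, fix the sequence of types. The sum over seeds and outputs is then at most one.

Thus, except with probability $2^{-\gamma N+O(k\log k)}$, the realized history satisfies $\Pr(\mathsf h)\ge2^{-\gamma N}r(\mathsf h)$. Suppose this holds, the first $j$ sub-blocks are typical, and sub-block $j+1$ is used. By (9) and Bayes' rule, the true value of $M_b$ has posterior probability

$$
\Pr(M_b|\mathsf h)\le2^{-K}\,2^{K-2\gamma N}\,2^{\gamma N}\le1/\Gamma. \tag{10}
$$

Given $\mathsf h$, restrict the posterior to the values satisfying (10). This subprobability measure is dominated by a probability distribution with all probabilities at most $1/\Gamma$. The next sub-block depends on $M_b$ and the new seed only through $v^k$.

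By property (a), the probability that (10) holds and the next sub-block is atypical is therefore at most $k^{-2}$ plus the probability of atypicality with independent $V_i\sim\pi_{j+1}(\cdot|t_i)$. The latter is $2^{-\Omega(k)}$. To see this, apply Lemma A.1(b) with state $(t_i,S_i)$, observation $(V_i,X_i,Y_i)$ and tolerance $\delta/2$, and take $q$ to be the empirical law of $S$ given $T$.

Summing over the first atypical sub-block shows that the block is abandoned with probability $O(1/k)$.

### F. Decoding

The receiver lists all messages whose consecutive pairs are compatible with the corresponding output blocks. The list contains the true message with probability $1-O(B/k)$. Counting backward from $m_B$ and using property (b), its size is at most $2^{K+7\gamma NB}$.

Let $h=\lceil K+8\gamma NB\rceil$, and identify $[2^K]$ with a subset of $\mathbb F_{2^h}$. After the $B$ blocks, the transmitter draws a fresh uniform $z\in\mathbb F_{2^h}$. It sends $z$ and $\sum_bM_bz^b$ with the code of Part A.

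Two distinct messages have equal hashes for at most $B$ values of $z$. The list was fixed before $z$ was drawn. Hence a wrong entry survives with probability at most $B2^{-\gamma NB}$.

As $k\to\infty$, the error vanishes and the rate is asymptotically at least

$$
\frac{R}{1+2c_0(R/B+8\gamma)}.
$$

Let $B\to\infty$, $\gamma\to0$ and $R\to C^*$. ∎

## Appendix D: Cardinality Bounds

Let $\Pi$ be a polytope of probability vectors defined by nonnegativity and $r$ linear equations. Let $f(p,z)$ be real-valued, affine in $p\in\Pi$, and convex in $z$ on a convex set of dimension $e$. We claim that any $p$ with finite $m=\inf_zf(p,z)$ can be replaced by some $p'\in\Pi$ with at most $r(e+1)$ nonzero entries and $\inf_zf(p',z)\ge m$.

Indeed, the convex sets $\{z:f(u,z)<m\}$, indexed by vertices $u$ of $\Pi$, have empty intersection. By Helly's theorem, at most $e+1$ of them already have empty intersection. If finitely many real convex functions on a convex set are nowhere all below $m$, then some convex combination of them is everywhere at least $m$ [20]. Take the corresponding combination of vertices. Each vertex has at most $r$ nonzero entries, which proves the claim.

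For $T$, write the inner minimum in (4) as $\inf_\rho\sum_t\pi(t)\phi_t(\rho)$. Here $\rho$ ranges over strictly positive output distributions, and

$$
\phi_t(\rho)=\min_{q(\cdot|t)}\big\{(1+\mu)D(P_{Y|V,T=t}\|\rho\,|\,\pi_{V|T=t})-\mu I(V;Y|T=t,S)\big\}.
$$

The divergence is jointly convex in $(q,\rho)$, and the second term is linear in $q$. So $\phi_t$ is convex. The claim with $r=1$ and $e=|\mathcal Y|-1$ gives $|\mathcal T|\le|\mathcal Y|$.

For $V$, vary the weights $\pi(t,v)$ while fixing $\pi(x|t,v)$ and $\pi_{TX}$. For each $q$, the entropies $H(Y)$ and $H(Y|T,S)$ stay fixed, so the objective in (4) is affine in these weights. It is convex in $q$. The claim with $r=|\mathcal T||\mathcal X|$ and $e=|\mathcal T|(|\mathcal S|-1)$ gives $|\mathcal V|\le|\mathcal X||\mathcal S||\mathcal Y|^2$. The maximum in (4) is then attained by compactness. ∎

## References

[1] E. Modak, N. Sangwan, M. Bakshi, B. K. Dey and V. M. Prabhakaran, "Hypothesis testing for adversarial channels: Chernoff–Stein exponents," arXiv:2304.14166.

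[2] D. Blackwell, L. Breiman and A. J. Thomasian, "The capacities of certain channel classes under random coding," *Ann. Math. Statist.*, 1960.

[3] F. G. S. L. Brandão, A. W. Harrow, J. R. Lee and Y. Peres, "Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements," *IEEE Trans. Inf. Theory*, 2020.

[4] M. Hayashi, "Discrimination of two channels by adaptive methods and its application to quantum system," *IEEE Trans. Inf. Theory*, 2009.

[5] R. Ahlswede, "Elimination of correlation in random codes for arbitrarily varying channels," *Z. Wahrsch. Verw. Gebiete*, 1978.

[6] I. Csiszár and P. Narayan, "The capacity of the arbitrarily varying channel revisited: Positivity, constraints," *IEEE Trans. Inf. Theory*, 1988.

[7] R. Ahlswede, "Channels with arbitrarily varying channel probability functions in the presence of noiseless feedback," *Z. Wahrsch. Verw. Gebiete*, 1973.

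[8] C. T. Li, "A non-probabilistic game-theoretic information theory which subsumes probabilistic channel coding," arXiv:2604.10868.

[9] Y. Zhang, S. Jaggi, M. Langberg and A. D. Sarwate, "The capacity of causal adversarial channels," arXiv:2205.06708.

[10] V. Suresh, E. Ruzomberka and D. J. Love, "Stochastic-adversarial channels: Online adversaries with feedback snooping," arXiv:2104.07194.

[11] M. Bakshi, V. M. Prabhakaran, B. K. Dey and O. Kosut, "Authentication over arbitrarily varying channels with causal adversaries," arXiv:2608.28939.

[12] M. V. Burnashev, "Data transmission over a discrete channel with feedback: Random transmission time," *Probl. Inf. Transm.*, 1976.

[13] D. Blackwell, "An analog of the minimax theorem for vector payoffs," *Pacific J. Math.*, 1956.

[14] H. Yamamoto and K. Itoh, "Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback," *IEEE Trans. Inf. Theory*, 1979.

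[15] O. Gossner and T. Tomala, "Secret correlation in repeated games with imperfect monitoring," *Math. Oper. Res.*, 2007.

[16] C. Schieler and P. Cuff, "Rate-distortion theory for secrecy systems," *IEEE Trans. Inf. Theory*, 2014.

[17] M. Langberg, "Private codes or succinct random codes that are (almost) perfect," *Proc. FOCS*, 2004.

[18] P. Berlin, B. Nakiboğlu, B. Rimoldi and E. Telatar, "A simple converse of Burnashev's reliability function," *IEEE Trans. Inf. Theory*, 2009.

[19] S. Vadhan, "Pseudorandomness," *Found. Trends Theor. Comput. Sci.*, 2012.

[20] K. Fan, I. Glicksberg and A. J. Hoffman, "Systems of inequalities involving convex functions," *Proc. Amer. Math. Soc.*, 1957.
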